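\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\textsc{Diminishing Returns to Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Bayesian forecaster estimates a linear regression from a random sample. Is each observation worth less to her than the one before? We show that it is, at every sample size and for every Gaussian prior, if covariates are \emph{elliptical} and have the same distribution in the sample and in the forecast. Observations are then substitutes even when their precisions differ. A converse holds: with three or more continuously distributed covariates whose direction is not elliptical, some prior produces increasing returns. For Gaussian covariates we also determine the level of the learning curve. It lies between two terms, two observations apart, of an explicit sequence, and both bounds are sharp. It follows that the random-matrix formula for the curve is never off by more than two observations, whatever the dimension, spectrum or noise level. We apply the results to the pricing of data and to randomized low-rank approximation.
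\end{abstract}

\section{Introduction}

Many arguments about data turn on whether its returns diminish. If they do, a buyer can stop as soon as one more record is not worth its price, and a firm gains less from a rival's database than an entrant would. If they do not, small samples may be nearly useless while large ones are very valuable.

The usual case for diminishing returns is that estimation error falls like $1/n$. This describes samples that are large relative to the number of unknowns. In smaller samples a second force operates. A record that confounds several coefficients becomes useful only when other records disentangle them, so observations can be complements.

This paper asks which force prevails in Bayesian linear regression with randomly drawn covariates. The expected prediction error, or \emph{learning curve}, is well known to decrease in $n$. To our knowledge it has been an open question whether it is convex, even for Gaussian covariates. Its level has been known through one-sided bounds, and through approximations whose accuracy depends on the spectrum and on unspecified constants.

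\paragraph{Our model.} Consider a retailer who forecasts demand $y=x'\beta+\epsilon$ from $k$ customer characteristics $x$. She has a Gaussian prior on $\beta$ and a quadratic loss. She can buy past records. She knows how noisy each record is, but sees its covariates only after buying it. The value of a set of records is the amount by which it is expected to reduce her loss.

\paragraph{Results.} Proposition \ref{prop:sub} concerns the \emph{shape} of the curve. If covariates are elliptical, and future customers are drawn from the same population as past ones, then the value of data is submodular. In particular, the learning curve is convex from the first observation on. Nothing is assumed about the dimension, the correlations, the prior covariance or the noise.

Proposition \ref{prop:converse} explains why we need the assumption on covariates. For noiseless data with three or more continuously distributed covariates, returns diminish under every prior if and only if the suitably standardized covariate vector points along a uniformly distributed line. Otherwise, even with some noise, there is a prior under which the second observation is worth more than the first.

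Proposition \ref{prop:level} concerns the \emph{level} of the curve. With Gaussian covariates, the expected loss $L_n$ satisfies
\[
F_n\le L_n\le F_{n-2},
\]
where $F_n$ is an explicit rational function of the eigenvalues of the problem. The lower bound is attained, and the upper bound is attained in the limit of a diffuse prior. Corollary \ref{cor:rmt} deduces that $R_{n+1}\le L_n\le R_{n-2}$, where $R_n$ is the approximation of Sollich (1999), now usually called the deterministic equivalent.

\paragraph{Applications.} Submodularity means that data can be traded at linear prices, and that paying sellers their marginal contributions never costs more than the data are worth. Our second application is numerical. The error of the randomized singular value decomposition is a learning curve. We find that it is convex in the number of random vectors, and that $n$ Gaussian vectors perform between $n-2$ and $n$ volume-sampled columns. This refines, matrix by matrix, the Frobenius-norm bound of Halko, Martinsson, and Tropp (2011).

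\paragraph{Related Literature.} The closest results approximate the risk of ridge regression and of random projections (Derezi\'nski, Liang, Liao, and Mahoney, 2020; Cheng and Montanari, 2024). They allow non-Gaussian covariates, but their error terms do not determine the sign of a second difference. Our statements are inequalities without error terms. Section \ref{sec:lit} gives a fuller account.

\paragraph{Outline.} Section \ref{sec:model} sets up the model, and Section \ref{sec:look} gives examples of increasing returns. Sections \ref{sec:shape} and \ref{sec:level} treat the shape and the level of the curve. Applications are in Section \ref{sec:app}, earlier work in Section \ref{sec:lit}, and limitations in Section \ref{sec:end}. Proofs are in the Appendix.

\section{Model and the Two-Observation Problem}\label{sec:model}

\paragraph{Data and Prior.} Observation $i$ is a pair $(x_i,y_i)\in\R^k\times\R$ with
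\[
y_i=x_i'\beta+\epsilon_i,\qquad x_i\sim P,\qquad \epsilon_i\sim\N(0,\sigma_i^2),\qquad \beta\sim\N(\beta_0,\Omega).
\]
The covariates, the errors and $\beta$ are mutually independent. The variances $\sigma_i^2\ge0$ are known, and $\Omega$ is positive semidefinite.

\paragraph{Prediction and Loss.} After seeing a finite set $A$ of observations, the agent predicts $y=x'\beta+\epsilon$ at an independently drawn $x$. The new error is independent and has variance $\sigma^2$, and $W:=\E[xx']$ is positive definite. She predicts with her posterior mean. If $\Omega_A$ is her posterior covariance, her posterior expected squared error is
\begin{equation}\label{eq:loss}
\sigma^2+\tr(W\Omega_A).
\end{equation}
This is the known-variance case of the decomposition into fit and estimation uncertainty in Montiel Olea, Ortoleva, Pai, and Prat (2022, Lemma 1). Here data affect only the second term.

\paragraph{The Value of Data.} The \emph{value} of $A$ is $V(A):=\tr(W\Omega)-\E\tr(W\Omega_A)$. When every $\sigma_i^2$ equals $\sigma^2$, we write $L_n$ for the expectation of \eqref{eq:loss} with $n$ observations.

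\begin{definition}
Observations are \emph{substitutes} if $V$ is submodular: for every $A$ and distinct $i,j\notin A$,
\begin{equation}\label{eq:sub}
V(A\cup\{i,j\})-V(A\cup\{i\})\le V(A\cup\{j\})-V(A).
\end{equation}
\end{definition}

With equal variances, \eqref{eq:sub} says that $L_n$ is convex in $n$.

\paragraph{Normalization.} Replacing $x_i$ by $W^{-1/2}x_i$ and $\beta$ by $W^{1/2}\beta$ turns $W$ into the identity and $\Omega$ into $W^{1/2}\Omega W^{1/2}$. We call these \emph{standardized} coordinates and use them in all proofs.

\subsection{The Overlap between Two Observations}

Suppose that the agent's current covariance, in standardized coordinates, is $C$. She receives observations whose covariates are the rows of $X$ and whose error variances form the diagonal matrix $D$. Put $K=D+XCX'$. Her covariance becomes $C-CX'K^{-1}XC$, so her loss falls by
\begin{equation}\label{eq:drop}
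\Delta(X):=\tr\big(K^{-1}XC^2X'\big)\in[0,\tr C].
\end{equation}
If $K$ is singular we use its pseudo-inverse.

\begin{lemma}\label{lem:overlap}
Take two observations with covariates $x,z$ and error variances $a,b>0$. Let
\[
\rho(C):=\frac{x'Cz}{\sqrt{(a+x'Cx)(b+z'Cz)}}
\]
be the correlation between their outcomes. Then
\begin{equation}\label{eq:overlap}
\underbrace{\Delta(x)+\Delta(z)-\Delta(x,z)}_{\textup{Overlap}}
=\frac{d}{ds}\Big|_{s=0}\Big[-\log\big(1-\rho(C+sC^2)^2\big)\Big].
\end{equation}
\end{lemma}

Moving from $C$ to $C+sC^2$ adds uncertainty mainly where the agent is already most uncertain. Two observations overlap if this raises the squared correlation between their outcomes. For given $x$ and $z$, the overlap can have either sign. Inequality \eqref{eq:sub} concerns its expectation.

\section{Returns to Data: A First Look}\label{sec:look}

Start with a benchmark. Let data be noiseless, let $P$ have a density, and let $W=\Omega=I$. Each of the first $k$ observations reveals $\beta$ along one new direction, so $L_n=k-n$ for $n\le k$. Returns are exactly constant. A general inequality therefore has no slack, and it is easy to upset.

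First, the forecast may concern a different population. Let $k=2$, $P=\N(0,I)$ and $\Omega=\diag(81,1)$, with no noise, and let $W$ approach $\diag(0,1)$. The first observation is worth $\E[x_2^2/(81x_1^2+x_2^2)]=1/10$. The second identifies $\beta$ and is worth $9/10$.

Second, returns can increase even when the two populations agree. Let
\[
x=(1,\sqrt2\cos t,\sqrt2\sin t),\qquad \Omega=\diag(1+\eta,1,1),
\]
with $t$ uniform on the circle and no noise. This is regression on a stationary Gaussian process, and $W=I$. If the columns of $U$ are an orthonormal basis of the unobserved directions, the posterior covariance is $U(U'\Omega^{-1}U)^{-1}U'$. Hence $L_n=3-n+\eta\,\E(UU')_{11}+O(\eta^2)$ for $n\le3$.

For $n=2$ we have $(UU')_{11}=2c^2/(1+2c^2)$ with $c=\cos((t_1-t_2)/2)$, and its mean is $1-1/\sqrt3$. For $n=0,1,3$ it equals $1$, $2/3$ and $0$. To first order in $\eta$, the three observations are thus worth
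\[
1+0.333\,\eta,\qquad 1+0.244\,\eta,\qquad 1+0.423\,\eta .
\]
Convexity fails for every small $\eta\ne0$. By continuity, both examples survive a little noise.

\section{The Shape of the Learning Curve}\label{sec:shape}

\subsection{Returns Diminish when Covariates Are Elliptical}

\begin{assumption}\label{ass:ell}
The distribution of $W^{-1/2}x_i$ is invariant under orthogonal transformations.
\end{assumption}

The assumption holds when sample and forecast covariates have the same centered elliptical distribution. Examples are the multivariate normal, the multivariate $t$ with finite variance, and the uniform distribution on an ellipsoid.

\begin{proposition}\label{prop:sub}
Under Assumption \ref{ass:ell}, observations are substitutes for every $\Omega$ and all error variances. In particular, with equal variances,
\[
L_n-L_{n+1}\ \ge\ L_{n+1}-L_{n+2}\qquad\text{for all }n\ge0.
\]
Inequality \eqref{eq:sub} is strict if $\Omega\neq0$, all error variances are positive, and $P$ is not concentrated at zero.
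\end{proposition}

The proof shows that the expected overlap is nonnegative for \emph{every} covariance $C$. The conclusion thus holds conditionally on whatever data the agent already owns.

For intuition, split the variance of an outcome into the shares due to each principal component of $C$ and the share due to noise. Moving to $C+sC^2$ shifts these shares away from noise and toward the leading components. With elliptical covariates, an independently drawn outcome also loads most heavily on the leading components, in a sense strong enough to control every even moment of $\rho$. Each of these moments therefore rises, and Lemma \ref{lem:overlap} applies.

\begin{remark}
Suppose the common error variance is unknown, has finite prior mean, and $\beta\mid\sigma^2\sim\N(\beta_0,\sigma^2\Omega)$. The expected loss is then $\E[\sigma^2]$ times the loss for $\sigma^2=1$. The curve is therefore also convex under the usual conjugate prior.
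\end{remark}

\subsection{Returns Can Increase when They Are Not}

\begin{proposition}\label{prop:converse}
Let $k\ge3$, and suppose $P$ gives probability zero to every hyperplane through the origin. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\Omega$, noiseless observations are substitutes.
\item[(b)] The line spanned by $W^{-1/2}x_i$ is uniformly distributed.
\end{enumerate}
If (b) fails, there are a positive definite $\Omega$ and a variance $\sigma^2>0$ for which $L_0-L_1<L_1-L_2$.
\end{proposition}

Independent covariates that are uniform on $[-1,1]$ violate (b). So do covariates $\N(0,\Sigma)$ whenever $W$ is not proportional to $\Sigma$. Thus an arbitrarily small difference in shape between the two populations creates increasing returns for some agent.

\section{The Level of the Learning Curve}\label{sec:level}

We now let $P=\N(0,W)$, with a common error variance $\sigma^2$. Let $\lambda_1,\dots,\lambda_k$ be the eigenvalues of $W\Omega$. Define $e_m$ and $F_m$ by
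\begin{equation}\label{eq:F}
\sum_{m\ge0}e_mt^m:=\exp(\sigma^2t)\prod_{j=1}^k(1+\lambda_jt),
\qquad F_m:=(m+1)\,\frac{e_{m+1}}{e_m}.
\end{equation}

\begin{proposition}\label{prop:level}
Suppose that $\sigma^2>0$, or that $\Omega$ has rank greater than $n$. Then $L_n\ge F_n$, and if $n\ge2$, also $L_n\le F_{n-2}$.
\end{proposition}

Both bounds are sharp. In the benchmark of Section \ref{sec:look}, $L_n=F_n=k-n$. If $\sigma^2>0$, $n\ge k+2$ and every $\lambda_j\to\infty$, then $L_n$ and $F_{n-2}$ both converge to the least-squares risk $\sigma^2(n-1)/(n-k-1)$. The proposition extends that classical formula to every Gaussian prior and to $n<k$, at a cost of at most two observations.

The number $F_n$ is the expected loss when samples are reweighted by the determinant of their outcome covariance, which favors diverse samples. The lower bound says that this reweighting helps. For the upper bound, we show that an ordinary Gaussian sample of size $n$ can be rotated so that, given two of its rows, the other $n-2$ are reweighted in exactly this way.

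\paragraph{Connection with the Random-Matrix Formula.} For $\sigma^2>0$, let $R_n$ be the unique positive solution of
\begin{equation}\label{eq:R}
R_n=\sigma^2+\sum_{j=1}^k\frac{\lambda_j}{1+n\lambda_j/R_n}.
\end{equation}
This is Sollich's approximation to $L_n$.

\begin{corollary}\label{cor:rmt}
For every $k$, every $\Omega$, every $\sigma^2>0$ and every $n\ge2$,
\[
R_{n+1}\le L_n\le R_{n-2}.
\]
Moreover, for every integer $h$ with $1\le h\le n-1$,
\[
\frac{R_{n+1}-R_{n+h-2}}{h}\ \le\ L_n-L_{n+1}\ \le\ \frac{R_{n-h-1}-R_{n+2}}{h}.
\]
\end{corollary}

The second statement uses shape and level together. Bounds on the level alone would allow a particular observation to be worthless. Convexity rules this out, and ties the value of each observation to the slope of \eqref{eq:R}.

\section{Applications}\label{sec:app}

\subsection{Pricing Data}

Maintain Assumption \ref{ass:ell}, and let records of equal quality sell at a unit price $p>0$. The buyer minimizes $L_n+pn$. By convexity, it is optimal to stop at the first $n$ with $L_n-L_{n+1}\le p$. Conversely, any $n\ge1$ is optimal at every price between $L_n-L_{n+1}$ and $L_{n-1}-L_n$. There is no minimum efficient scale.

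Now let each seller in a set $A$ own one record, of arbitrary quality. Order the sellers and apply \eqref{eq:sub} to each term of the telescoping sum for $V(A)$. This gives
\[
\sum_{i\in A}\big[V(A)-V(A\setminus\{i\})\big]\le V(A).
\]
The buyer can thus afford to pay all sellers their marginal contributions. Under the failure described in Proposition \ref{prop:converse}, there is a buyer who cannot do so even with two sellers.

\subsection{Randomized Low-Rank Approximation}

The randomized singular value decomposition approximates a matrix $B$ by projecting it on the range of $B\Gamma$, where $\Gamma$ has $n$ independent standard Gaussian columns. Let $\mathrm{Gauss}_n$ be its expected squared Frobenius error. \emph{Volume sampling} instead projects on $n$ columns of $B$, drawn with probability proportional to their Gram determinant. Let $\mathrm{Vol}_n$ be its expected squared Frobenius error.

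\begin{corollary}\label{cor:svd}
For every real matrix $B$, $\mathrm{Gauss}_n$ is convex in $n$. If $2\le n<\operatorname{rank}B$, then
\[
\mathrm{Vol}_n\le\mathrm{Gauss}_n\le\mathrm{Vol}_{n-2}.
\]
\end{corollary}

Let $T_r$ be the squared error of the best approximation of rank $r$. Guruswami and Sinop (2012) show that $\mathrm{Vol}_m\le\frac{m+1}{m+1-r}T_r$ for $m\ge r$. Our upper bound therefore implies
\[
\mathrm{Gauss}_n\le\Big(1+\frac{r}{n-r-1}\Big)T_r\qquad(r\le n-2),
\]
which is the mean-square bound behind Theorem 10.5 of Halko, Martinsson, and Tropp (2011). Corollary \ref{cor:svd} uses the whole spectrum and comes with a lower bound of the same form.

\section{Related Literature}\label{sec:lit}

Radner and Stiglitz (1984) show that the value of information can fail to be concave near zero. Moscarini and Smith (2002) obtain a well-behaved demand for large samples with finitely many states and actions. Bajari, Chernozhukov, Horta\c{c}su, and Suzuki (2019) document diminishing returns in retail forecasting. B\"orgers, Hernando-Veciana, and Kr\"ahmer (2013) and Chen and Waggoner (2016) develop notions of substitutable signals; our definition is of the latter kind, for a fixed decision problem.

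When covariates are known in advance, linear Gaussian signals can be strong complements (Liang and Mu, 2020). Accordingly, work on experimental design establishes only approximate submodularity of variance reduction (Chamon and Ribeiro, 2017). Proposition \ref{prop:sub} restores exact submodularity by evaluating observations before their covariates are drawn.

Viering and Loog (2023) survey the shapes of learning curves. Much of the theory concerns monotonicity, as in Nakkiran, Venkat, Kakade, and Ma (2021). Convexity is assumed by some model-selection procedures (Mohr and van Rijn, 2023).

Formula \eqref{eq:R} goes back to Sollich (1999). Dobriban and Wager (2018) derive the limiting risk of ridge regression in proportional dimensions. Cheng and Montanari (2024) give dimension-free approximations under conditions on the spectrum. Derezi\'nski, Liang, Liao, and Mahoney (2020) treat the noiseless case, with a relative error controlled by the stable rank. These papers cover more distributions than Proposition \ref{prop:level}, and the first two cover arbitrary ridge penalties. For the Gaussian Bayes risk, our bounds need no condition on the spectrum and contain no unspecified constant.

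Several ingredients of our proofs are borrowed. Expressing squared error as the derivative of a log-determinant is a relative of the identity of Guo, Shamai, and Verd\'u (2005). The formula $F_n$ for volume sampling is due to Deshpande, Rademacher, Vempala, and Wang (2006). Derezi\'nski, Warmuth, and Hsu (2022) study determinant-weighted random designs, and note that in Gaussian least squares the weighting is worth two degrees of freedom. Gaussian integral representations of inverse determinants and of inverse powers of quadratic forms are classical.

\section{Discussion and Conclusion}\label{sec:end}

Particular observations in a regression may be complements. With elliptical covariates and a common population, they are nevertheless substitutes on average, at every sample size. With Gaussian covariates, their total value is given by an explicit formula to within two observations.

Three limits should be kept in mind. First, the prior is Gaussian: sparse or discrete priors can produce abrupt drops in error (Barbier, Krzakala, Macris, Miolane, and Zdeborov\'a, 2019). Second, our necessary and sufficient conditions coincide only for noiseless data. With noise, we do not classify covariates whose direction is uniform but whose length depends on their direction. Third, Proposition \ref{prop:level} is sharp, but we do not claim that the shifts in Corollary \ref{cor:rmt} are the smallest possible.

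\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bajari, P., V. Chernozhukov, A. Horta\c{c}su, and J. Suzuki (2019): ``The impact of big data on firm performance: An empirical investigation,'' \emph{AEA Papers and Proceedings}, 109.

Barbier, J., F. Krzakala, N. Macris, L. Miolane, and L. Zdeborov\'a (2019): ``Optimal errors and phase transitions in high-dimensional generalized linear models,'' \emph{PNAS}, 116.

B\"orgers, T., A. Hernando-Veciana, and D. Kr\"ahmer (2013): ``When are signals complements or substitutes?'' \emph{Journal of Economic Theory}, 148.

Chamon, L., and A. Ribeiro (2017): ``Approximate supermodularity bounds for experimental design,'' \emph{NeurIPS}.

Chen, Y., and B. Waggoner (2016): ``Informational substitutes,'' \emph{FOCS}.

Cheng, C., and A. Montanari (2024): ``Dimension free ridge regression,'' \emph{Annals of Statistics}, 52.

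Derezi\'nski, M., F. Liang, Z. Liao, and M. Mahoney (2020): ``Precise expressions for random projections: Low-rank approximation and randomized Newton,'' \emph{NeurIPS}.

Derezi\'nski, M., M. Warmuth, and D. Hsu (2022): ``Unbiased estimators for random design regression,'' \emph{Journal of Machine Learning Research}, 23.

Deshpande, A., L. Rademacher, S. Vempala, and G. Wang (2006): ``Matrix approximation and projective clustering via volume sampling,'' \emph{Theory of Computing}, 2.

Dobriban, E., and S. Wager (2018): ``High-dimensional asymptotics of prediction: Ridge regression and classification,'' \emph{Annals of Statistics}, 46.

Guo, D., S. Shamai, and S. Verd\'u (2005): ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Transactions on Information Theory}, 51.

Guruswami, V., and A. Sinop (2012): ``Optimal column-based low-rank matrix reconstruction,'' \emph{SODA}.

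Halko, N., P.-G. Martinsson, and J. Tropp (2011): ``Finding structure with randomness,'' \emph{SIAM Review}, 53.

Liang, A., and X. Mu (2020): ``Complementary information and learning traps,'' \emph{Quarterly Journal of Economics}, 135.

Mohr, F., and J. van Rijn (2023): ``Fast and informative model selection using learning curve cross-validation,'' \emph{IEEE TPAMI}, 45.

Montiel Olea, J. L., P. Ortoleva, M. Pai, and A. Prat (2022): ``Competing models,'' \emph{Quarterly Journal of Economics}, 137.

Moscarini, G., and L. Smith (2002): ``The law of large demand for information,'' \emph{Econometrica}, 70.

Nakkiran, P., P. Venkat, S. Kakade, and T. Ma (2021): ``Optimal regularization can mitigate double descent,'' \emph{ICLR}.

Radner, R., and J. Stiglitz (1984): ``A nonconcavity in the value of information,'' in \emph{Bayesian Models in Economic Theory}, ed.\ by M. Boyer and R. Kihlstrom.

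Sollich, P. (1999): ``Learning curves for Gaussian processes,'' \emph{Advances in Neural Information Processing Systems}, 11.

Stein, E., and G. Weiss (1971): \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press.

Viering, T., and M. Loog (2023): ``The shape of learning curves: A review,'' \emph{IEEE TPAMI}, 45.
\par}

\appendix
\section{Main Appendix}

We work in standardized coordinates. The range of $XC$ is contained in that of $K=D+XCX'$. Hence \eqref{eq:drop} is the limit of the same expression with $D+\delta I$ in place of $D$, as $\delta\downarrow0$. Since $0\le\Delta\le\tr C$, expectations converge as well. We call this \emph{continuity in the noise}.

\subsection{Proof of Lemma \ref{lem:overlap}}

For positive definite $D$,
\[
\frac{d}{ds}\Big|_{s=0}\log\det\big(D+X(C+sC^2)X'\big)=\tr(K^{-1}XC^2X')=\Delta(X).
\]
For two observations, $-\log(1-\rho^2)=\log K_{11}+\log K_{22}-\log\det K$. Differentiating the three terms gives \eqref{eq:overlap}. \qed

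\subsection{Proof of Proposition \ref{prop:sub}}

Condition on the observations in $A$, and let $C$ be the posterior covariance. The right side of \eqref{eq:sub} minus the left side is the expected overlap of observations $i$ and $j$. So it suffices to show that the expected overlap is nonnegative for each fixed $C$. By continuity in the noise, we may assume that their error variances $a,b$ are positive.

\medskip\noindent\textsc{Step 1 (Reduction to the sphere).}
Condition on the lengths of the two covariate vectors $x$ and $z$. If either is zero, the overlap is zero. Otherwise, divide each observation by the length of its covariate vector. This changes $a$ and $b$ but not the information. We may thus take $x,z$ independent and uniform on the unit sphere. After a rotation, $C=\diag(c_1,\dots,c_k)$ with $c_j\ge0$.

Put $C_s=C+sC^2$ and
\[
\xi(s)=\frac{C_s^{1/2}x}{\sqrt{a+x'C_sx}},\qquad
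\zeta(t)=\frac{C_t^{1/2}z}{\sqrt{b+z'C_tz}},\qquad
H_m(s,t)=\E\big(\xi(s)'\zeta(t)\big)^{2m}.
\]
For $s,t$ near zero, these vectors have norms bounded by a constant less than one, and bounded derivatives, uniformly in $x$ and $z$. We may therefore differentiate $-\log(1-\rho^2)=\sum_{m\ge1}\rho^{2m}/m$ term by term and under the expectation. By Lemma \ref{lem:overlap}, the expected overlap is
\[
\sum_{m\ge1}\frac1m\big[\partial_sH_m(0,0)+\partial_tH_m(0,0)\big].
\]
We show that $\partial_sH_m(0,0)\ge0$. Exchanging $a$ and $b$ then handles the other derivative.

\medskip\noindent\textsc{Step 2 (Averaging over the second observation).}
Write $z=g/|g|$ with $g\sim\N(0,I)$. Then $\zeta_j(0)=\sqrt{c_j}\,g_j/\sqrt Q$, where $Q=\sum_l(b+c_l)g_l^2$. Use
\[
Q^{-m}=\frac1{(m-1)!}\int_0^\infty\tau^{m-1}\exp(-\tau Q)\,d\tau .
\]
Under the weight $\exp(-\tau Q)$, the $g_j$ remain independent centered Gaussians, now with variances $1/(1+2\tau(b+c_j))$. So for a fixed vector $\xi$, with $u_j=\xi_j^2$, we have $\E(\xi'\zeta(0))^{2m}=\Phi_m(u)$, where
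\[
\Phi_m(u)=\frac{(2m-1)!!}{(m-1)!}\int_0^\infty\tau^{m-1}
\Big(\sum_j\frac{c_ju_j}{1+2\tau(b+c_j)}\Big)^m
\prod_l\big(1+2\tau(b+c_l)\big)^{-1/2}d\tau .
\]
The integrand is $O(\tau^{-1-k/2})$ at infinity, so $\Phi_m$ is a well-defined polynomial. For each $\tau$, the map $c\mapsto c/(1+2\tau(b+c))$ is nonnegative and increasing. Hence, at every $u\ge0$, the partial derivatives $p_j=\partial\Phi_m/\partial u_j$ satisfy
\begin{equation}\label{eq:order}
p_j\ge0,\qquad (c_j-c_l)(p_j-p_l)\ge0 .
\end{equation}

\medskip\noindent\textsc{Step 3 (Moving the first observation).}
We have $H_m(s,0)=\E\,\Phi_m(u(s))$, where $u_j(s)=(c_j+sc_j^2)x_j^2/(a+x'C_sx)$. At $s=0$,
\[
\frac{du_j}{ds}=u_j\Big(c_j-\sum_lc_lu_l\Big),\qquad \sum_lu_l<1 .
\]
Consequently,
\[
\frac{d}{ds}\Phi_m(u(s))\Big|_{s=0}
=\Big(1-\sum_lu_l\Big)\sum_jc_ju_jp_j+\sum_{j<l}u_ju_l(c_j-c_l)(p_j-p_l).
\]
By \eqref{eq:order}, this is nonnegative for every $x$, which proves \eqref{eq:sub}.

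Finally, suppose the conditions for strictness hold. Noisy data preserve the rank of the covariance, so $C\ne0$. Both covariate vectors are nonzero with positive probability. On that event, the first term of the last display is almost surely positive for $m=1$. \qed

\subsection{Proof of Proposition \ref{prop:converse}}

The information in a noiseless observation depends only on the line spanned by its covariate vector. Under (b) we may therefore replace $P$ by the uniform distribution on the sphere, and Proposition \ref{prop:sub} gives (a).

For the converse, define for orthonormal $u,v$
\[
q_{u,v}(x)=\frac{(u'x)^2-(v'x)^2}{(u'x)^2+(v'x)^2}.
\]
This function is bounded and defined $P$-almost everywhere.

\medskip\noindent\textsc{Step 1 (If $\E q_{u,v}(x)\ne0$ for some $u,v$, returns can increase).}
Let $C=(1+\eta)uu'+(1-\eta)vv'$ with $|\eta|<1/2$, and let data be noiseless. With $q=q_{u,v}(x)$,
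\[
\Delta(x)=\frac{1+2\eta q+\eta^2}{1+\eta q}=1+\eta q+O(\eta^2),
\]
uniformly in $x$. So $\E\Delta(x)<1$ for a small $\eta$ of suitable sign. Hyperplanes have probability zero, so the projections of two covariate vectors on the span of $u,v$ are almost surely linearly independent. Thus $\Delta(x,z)=\tr C=2>2\,\E\Delta(x)$, and (a) fails.

The matrices $K$ in this calculation are almost surely invertible. By bounded convergence, the strict inequality persists with prior covariance $C+\delta I$ and error variance $\delta$, for small $\delta>0$.

\medskip\noindent\textsc{Step 2 ($q$ has a component in every positive even degree).}
Let $q(x)=(x_1^2-x_2^2)/(x_1^2+x_2^2)$. Since $k\ge3$, we can form the homogeneous harmonic polynomial $h_\ell(x)=\operatorname{Re}(x_1+\mathrm{i}x_3)^\ell$. Let $\langle\cdot,\cdot\rangle$ be the inner product for the uniform probability measure on the sphere. For $g\sim\N(0,I)$, averaging over $g_3$ gives
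\[
\E|g|^\ell\cdot\langle q,h_\ell\rangle=\E[q(g)h_\ell(g)]=\E[q(g)\mathrm{He}_\ell(g_1)],
\]
where $\mathrm{He}_\ell$ is the Hermite polynomial. These numbers have the generating function
\begin{align*}
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\,\E[q(g)\mathrm{He}_\ell(g_1)]
&=\E\,\frac{(g_1+t)^2-g_2^2}{(g_1+t)^2+g_2^2}\\
&=\int_0^\infty\frac{t^2}{(1+2\tau)^3}\exp\Big(-\frac{\tau t^2}{1+2\tau}\Big)d\tau
=\frac{t^2}2\int_0^1(1-w)\exp\Big(-\frac{wt^2}{2}\Big)dw .
\end{align*}
Here we wrote the reciprocal of the denominator as an exponential integral, and then substituted $w=2\tau/(1+2\tau)$. Every coefficient of $t^2,t^4,\dots$ on the right is nonzero. Hence $\langle q,h_\ell\rangle\ne0$ for every even $\ell\ge2$.

\medskip\noindent\textsc{Step 3 (If $\E q_{u,v}(x)=0$ for all $u,v$, then (b) holds).}
We use three standard facts about the space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$ (Stein and Weiss, 1971, Chapter IV). Its elements that are invariant under the orthogonal maps fixing a unit vector $\theta$ are the multiples of $\omega\mapsto Z_\ell(\theta'\omega)$, where $Z_\ell$ is a polynomial with $Z_\ell(1)=1$. As $\theta$ varies, these functions span $\mathcal H_\ell$. And the harmonics of even degree span a uniformly dense subspace of the even continuous functions on the sphere.

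Let $O$ be a uniformly random orthogonal matrix. As a function of $\omega$, $\E[q(O\theta)h_\ell(O\omega)]$ lies in $\mathcal H_\ell$ and is invariant under the maps fixing $\theta$. Evaluating at $\omega=\theta$ identifies the multiple:
\[
\E[q(O\theta)h_\ell(O\omega)]=\langle q,h_\ell\rangle\,Z_\ell(\theta'\omega).
\]
Now put $\theta=x/|x|$ and average over $x\sim P$. Each function $q(O\,\cdot)$ is some $q_{u,v}$, so the left side averages to zero. By Step 2, $\E Z_\ell(\theta'\omega)=0$ for every $\omega$ and every even $\ell\ge2$. So every even continuous function of $\theta$ has the same mean as under the uniform distribution, which is (b).

Thus, if (b) fails, Step 1 applies. \qed

\subsection{Proof of Proposition \ref{prop:level}}

\noindent\textsc{Step 0 (Removing the noise).}
Suppose $\sigma^2>0$. Consider the noiseless problem with $M$ extra standard Gaussian covariates, whose coefficients are independent with prior variance $\sigma^2/M$. Let $Y$ be their $n\times M$ matrix of values, and let $C$ be the original prior covariance. By \eqref{eq:drop}, the posterior trace in this problem is
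\[
\sigma^2+\tr C-\tr\Big[\Big(XCX'+\frac{\sigma^2}MYY'\Big)^{-1}\Big(XC^2X'+\frac{\sigma^4}{M^2}YY'\Big)\Big].
\]
It is bounded. Since $YY'/M\to I$ almost surely, it converges to \eqref{eq:loss}. Also $(1+\sigma^2t/M)^M\to\exp(\sigma^2t)$ coefficient by coefficient, so each $F_m$ converges.

It is therefore enough to treat $\sigma^2=0$. By rotational invariance, and after discarding null directions, the prior covariance is $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ with $d>n$ and all $\lambda_j>0$.

\medskip\noindent\textsc{Step 1 (Symmetric functions).}
Now $e_m$ is the $m$th elementary symmetric function of the eigenvalues, with $e_{-1}=0$. We write $e_m(C)$ and $F_m(C)$ for a general covariance $C$. A superscript indicates omitted eigenvalues. Then
\begin{equation}\label{eq:sym}
e_m=e_m^{(j)}+\lambda_je_{m-1}^{(j)},\qquad \sum_j\lambda_je_{m-1}^{(j)}=m\,e_m .
\end{equation}
The derivative of $e_{m+1}/e_m$ in $\lambda_j$ has the sign of $(e_m^{(j)})^2-e_{m+1}^{(j)}e_{m-1}^{(j)}$, which is nonnegative by Newton's inequalities. Hence
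\begin{equation}\label{eq:mono}
e_{m+1}/e_m\text{ is nondecreasing in each eigenvalue, wherever }e_m>0.
\end{equation}

Let $H$ be a standard Gaussian matrix with $m$ rows, and let $C$ have rank at least $m$. Let $C_H$ be the posterior covariance after noiseless observations at the rows of $H$. The Cauchy--Binet formula gives $\E\det(HCH')=m!\,e_m(C)$. Appending a row $g$ multiplies the determinant by the Schur complement $g'C_Hg$, whose mean over $g$ is $\tr C_H$. Therefore
\begin{equation}\label{eq:vol}
\frac{\E[\det(HCH')\,\tr C_H]}{\E\det(HCH')}=F_m(C).
\end{equation}

\medskip\noindent\textsc{Step 2 (Upper bound).}
Let $X$ be the $n\times d$ matrix of covariates, let $\phi$ be its standard Gaussian density, and let $K=X\Lambda X'$. Given $X$, draw an $n\times2$ matrix $Z$ with independent $\N(0,K^{-1})$ columns. The joint density of $(X,Z)$ is proportional to
\[
\phi(X)\,\det(X\Lambda X')\,\exp\big(-\tfrac12\tr(Z'X\Lambda X'Z)\big).
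\]
Condition on $Z$, which has rank two almost surely. Choose an orthogonal $n\times n$ matrix $O$, depending only on $Z$, whose first two rows span the column space of $Z$. Replacing $X$ by $OX$ leaves $\phi$, the determinant and the posterior covariance unchanged.

Split $OX$ into its first two rows $G$ and its remaining $n-2$ rows $H$. The exponential factor depends on $X$ only through $Z'X$, and hence only through $G$. Moreover,
\[
\det(X\Lambda X')=\det(G\Lambda G')\,\det(H\Lambda_GH').
\]
So, given $(Z,G)$, the density of $H$ is proportional to a standard Gaussian density times $\det(H\Lambda_GH')$. The matrix $\Lambda_G$ has rank $d-2>n-2$, and the final posterior covariance is $(\Lambda_G)_H$. By \eqref{eq:vol},
\[
L_n=\E\,F_{n-2}(\Lambda_G).
\]
Since $\Lambda-\Lambda_G$ is positive semidefinite, the ordered eigenvalues of $\Lambda_G$ are at most those of $\Lambda$. By \eqref{eq:mono}, $L_n\le F_{n-2}(\Lambda)$.

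\medskip\noindent\textsc{Step 3 (Lower bound).}
We argue by induction on $n$, for all priors of rank greater than $n$. At $n=0$, $L_0=\tr\Lambda=F_0$.

Let $n\ge1$, and let $g$ be the first covariate vector. The posterior covariance $\Lambda_g=\Lambda-\Lambda gg'\Lambda/(g'\Lambda g)$ has rank $d-1>n-1$. The induction hypothesis gives $L_n\ge\E F_{n-1}(\Lambda_g)$. By the matrix determinant lemma,
\[
\det(I+t\Lambda_g)=\det(I+t\Lambda)\,\frac{g'\Lambda(I+t\Lambda)^{-1}g}{g'\Lambda g},
\qquad\text{so}\qquad
e_m(\Lambda_g)=\frac{\sum_j\lambda_jg_j^2e_m^{(j)}}{g'\Lambda g}.
\]
Put $\pi_j=\lambda_je_{n-1}^{(j)}$ and $r_j=e_n^{(j)}/e_{n-1}^{(j)}$. Then $\E F_{n-1}(\Lambda_g)=n\sum_j\pi_jr_jw_j$, where
\[
w_j=\E\,\frac{g_j^2}{\sum_l\pi_lg_l^2}
=\int_0^\infty\frac{1}{1+2\tau\pi_j}\prod_l(1+2\tau\pi_l)^{-1/2}\,d\tau,
\qquad \sum_j\pi_jw_j=1 .
\]
Suppose $\lambda_j\ge\lambda_l$. Then $\pi_j-\pi_l=(\lambda_j-\lambda_l)e_{n-1}^{(j,l)}\ge0$, so $w_j\le w_l$. Also $r_j\le r_l$, by \eqref{eq:mono}. The sequences $r$ and $w$ are thus similarly ordered. Chebyshev's sum inequality with weights $\pi_j$, followed by \eqref{eq:sym}, gives
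\[
n\sum_j\pi_jr_jw_j\ \ge\ n\,\frac{\sum_j\pi_jr_j}{\sum_j\pi_j}
=n\,\frac{(n+1)e_{n+1}}{n\,e_n}=F_n .
\]
This completes the induction. \qed

\subsection{Proof of Corollary \ref{cor:rmt}}

We first show that
\begin{equation}\label{eq:RF}
R_{m+1}\le F_m\le R_m\qquad(m\ge0).
\end{equation}
Clearly $R_0=F_0$. For $m\ge1$, equation \eqref{eq:R} says that $R_m=m\kappa$, where
\[
\frac{\sigma^2}{\kappa}+\sum_j\frac{\lambda_j}{\lambda_j+\kappa}=m .
\]
The approximation in Step 0 above replaces $\sigma^2/\kappa$ by $\sigma^2/(\kappa+\sigma^2/M)$. The left sides are strictly decreasing in $\kappa$ and converge pointwise, so the roots converge. We may therefore assume that $\sigma^2=0$ and that there are more than $m$ eigenvalues, all positive.

Fix $m\ge1$ and put $r_j=e_m^{(j)}/e_{m-1}^{(j)}$. Define $\alpha_j=\lambda_j/(\lambda_j+r_j)$ and $\gamma_j=\lambda_j/(\lambda_j+\kappa)$. By \eqref{eq:sym} and the definition of $\kappa$,
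\[
\sum_j\alpha_j=\sum_j\gamma_j=m,\qquad
F_m=\sum_j\lambda_j(1-\alpha_j),\qquad
R_m=\sum_j\lambda_j(1-\gamma_j).
\]
The first equality forces $\kappa\le\max_jr_j$. By \eqref{eq:mono}, every $r_j$ is at most $e_m/e_{m-1}$. Hence $R_m\le F_{m-1}$.

Next, $\alpha_j-\gamma_j$ has the sign of $\kappa-r_j$, and by \eqref{eq:mono} larger eigenvalues have smaller $r_j$. So there is a number $\lambda^*$ with $(\lambda_j-\lambda^*)(\alpha_j-\gamma_j)\ge0$ for all $j$. Summing over $j$ gives $R_m-F_m\ge0$. This proves \eqref{eq:RF}, and Proposition \ref{prop:level} now gives $R_{n+1}\le L_n\le R_{n-2}$.

Finally, by convexity (Proposition \ref{prop:sub}),
\[
\frac{L_n-L_{n+h}}h\le L_n-L_{n+1}\le\frac{L_{n+1-h}-L_{n+1}}h .
\]
All indices here are at least two. Applying the bounds just proved to the outer terms gives the second statement. \qed

\subsection{Proof of Corollary \ref{cor:svd}}

Let $C=B'B$ and $X=\Gamma'$. The projection on the range of $B\Gamma$ is $B\Gamma(XCX')^{-1}\Gamma'B'$, with a pseudo-inverse if needed. The squared Frobenius error is therefore $\tr C-\Delta(X)$, with $D=0$. Thus $\mathrm{Gauss}_n=L_n$ for $P=\N(0,I)$, $W=I$, $\Omega=B'B$ and $\sigma^2=0$, and convexity follows from Proposition \ref{prop:sub}.

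Appending a column to a set of columns multiplies their Gram determinant by the squared distance of the new column from their span. Sum this identity over all sets of $m$ columns and all appended columns. The principal minors of $C$ of order $m$ sum to $e_m$, so $\mathrm{Vol}_m=(m+1)e_{m+1}/e_m=F_m$. Proposition \ref{prop:level} completes the proof. \qed

\end{document}
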